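\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathbb{S}}

\title[Singular solutions of a network formation model]{Singular solutions of a biological network formation model with H\"older continuous diffusion in three and more space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biological network formation, cubic nonlinearity, singular weak solutions, non-uniformly elliptic equations}

\begin{document}
\begin{abstract}
Stationary weak solutions of the Hu--Cai network model are classical in the plane, and it has been asked whether singular solutions exist in higher dimensions. We construct them in every dimension $N\ge3$ when the diffusion matrix in the conductance equation is allowed to be H\"older continuous. The source is smooth and the energy is finite. At an interior point the pressure is discontinuous and the conductance blows up, at any power rate below the limits set by the energy estimates. In the plane, solutions remain regular for all such matrices. The case of constant diffusion stays open.
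\end{abstract}
\maketitle

\section{Introduction}
On a bounded domain $\Omega\subset\mathbb{R}^N$ we consider the system
\begin{align}
-\dv\left[(I+m\otimes m)\nabla p\right]&=S(x),\label{e1}\\
\partial_tm-D^2\dv(A(x)\nabla m)-E^2(m\cdot\nabla p)\nabla p+|m|^{2(\gamma-1)}m&=0,\label{e2}
\end{align}
with the boundary conditions
\begin{equation}\label{e3}
p=0,\quad m=0\quad\text{on }\partial\Omega .
\end{equation}
The scalar operator $\dv(A\nabla\,\cdot)$ acts on each component of $m$ separately. Our hypotheses are:
\begin{enumerate}
\item[(H1)] $S\in L^\infty(\Omega)$;
\item[(H2)] $D,E>0$ and $\gamma>\frac12$;
\item[(H3)] $A(x)$ is symmetric and positive definite on $\overline\Omega$, and $A\in C^\beta(\overline\Omega)$ for some $\beta\in(0,1)$.
\end{enumerate}
For $A=I$ this is the continuum version \cite{HMP} of the model of Hu and Cai \cite{HC} for adaptive transport networks. The unknowns are the pressure $p$ and the conductance vector $m$, and $S$ is the source. A variable $A$ describes a heterogeneous tissue. It preserves the gradient flow structure, with $|\nabla m|^2$ in the energy replaced by $\sum_iA\nabla m_i\cdot\nabla m_i$.

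\begin{definition}
A time-independent pair $(m,p)$ is a stationary weak solution of \eqref{e1}--\eqref{e3} if:
\begin{enumerate}
\item[(D1)] $m\in(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega))^N$, $p\in W_0^{1,2}(\Omega)$, and $m\cdot\nabla p\in L^2(\Omega)$;
\item[(D2)] \eqref{e1} holds against every $\xi\in W_0^{1,2}(\Omega)$ with $m\cdot\nabla\xi\in L^2(\Omega)$;
\item[(D3)] \eqref{e2} holds in the sense of distributions.
\end{enumerate}
\end{definition}

The existing theory concerns $A=I$. Global weak solutions were obtained in \cite{HMP,HMPS}. Liu and Xu \cite{LX} showed for $N\le3$ that their singular set has parabolic Hausdorff dimension at most $N$. In the plane, Xu proved that stationary weak solutions are locally classical \cite{X1}, and later that time-dependent ones are H\"older continuous \cite{X3}. Carrillo, Li and Xie \cite{CLX} added bounds uniform in time for large $D$. Whether singularities occur in higher dimensions is raised as an open question in \cite{LX,X1,X2}, and the difficulty of extending \cite{X1} to $N=3$ is pointed out again in \cite{CLX}. We know of no earlier example of an interior singularity for a system of this form with positive diffusion and a bounded source.

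We show that in the class (H1)--(H3) interior regularity of stationary solutions ends at $N=2$.

\begin{main}
Let $N\ge3$, let \textup{(H2)} hold, and let $\alpha$ satisfy
\begin{equation}\label{al}
0<\alpha<\frac{N-2}2,\qquad \alpha(\gamma-1)<1 .
\end{equation}
Put $\delta=\min\{\frac\alpha4,\,1-\alpha(\gamma-1)\}$ and $\beta=\frac{\delta}{1+2\delta}$. There exist a ball $\Omega$ centered at $0$, a source $S\in C^\infty(\overline\Omega)$ vanishing near $0$, a matrix $A$ satisfying \textup{(H3)} with $A(0)=I$, and a stationary weak solution $(m,p)$ of \eqref{e1}--\eqref{e3}, such that:
\begin{enumerate}
\item $A$, $m$ and $p$ are smooth in $\Omega\setminus\{0\}$;
\item $|x|^\alpha|m(x)|$ lies between two positive constants near $0$;
\item $p$ is bounded and has no limit at $0$.
\end{enumerate}
Moreover, given $\ep_0>0$, we can have $\sup_\Omega|p|<\ep_0$ for all sufficiently small $\alpha$.
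\end{main}

For $N=2$, in contrast, every stationary weak solution has $m\in C^{1,\beta}_{\rm loc}$ (Proposition \ref{plane}).

The range \eqref{al} is optimal except possibly for $\alpha(\gamma-1)=1$. The first upper bound is forced by $m\in W^{1,2}\subset L^{2N/(N-2)}$. For the second, test the equations with $m\zeta^2$ and $p\zeta^2$, where $\zeta$ is a cutoff function. For bounded $p$ this gives $\int_{B_{2r}\setminus B_r}|m|^{2\gamma}\le cr^{-2}\int_{B_{3r}}(1+|m|^2)$, and so $\alpha(\gamma-1)\le1$. Here $B_r$ is the ball of radius $r$ about $0$, and $c$ stands for positive constants that may change from line to line. In particular, if $\gamma\le\frac N{N-2}$, which includes the biological range $\gamma\le1$, the Sobolev exponent for $m$ cannot be improved in this class.

Let us be clear about what is not proved. The matrix $A$ is constructed together with the solution, so the case $A\equiv I$ remains open. We also do not obtain blow-up from smooth initial data. On the other hand, $A-I$ is a subcritical perturbation: its $C^{\beta'}(B_r)$ norm tends to $0$ with $r$ for each $\beta'<\beta$. The operator $\dv(A\nabla\,\cdot)$ obeys the maximum principle and the De Giorgi, $W^{1,q}$ and $C^{1,\beta}$ estimates. Thus no argument that is stable under H\"older perturbations of the diffusion can prove regularity for $N\ge3$, even for small pressures.

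The main difficulty is that a singularity must sustain itself. The growth of $|m|$ is driven by $(m\cdot\nabla p)^2$, so a pressure drop must persist at all scales, although large conductances tend to even out the pressure. We use a homogeneous field whose lines come in along one half of an axis, pass the origin, and leave along the other half. The two halves act as electrodes. Such a field can satisfy the component of \eqref{e2} along $m$, but a transversal force of the same order as $\Delta m$ is left over.

We produce this force by oscillations. At distance $r$ from the origin we modulate $A$ across the field lines, with amplitude $\eta\approx r^\delta$ and wavelength $r\eta^2$. This changes $m\cdot\nabla p$ by the relative amount $\eta$, and the transversal part of $\nabla p$ by the relative amount $\eta^{-1}$. The product has a mean of order one, which we can prescribe. The term $\Delta p$ in \eqref{e1} does not damp the oscillations, because $|m|$ is large.

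Several ingredients have precedents. Discontinuous solutions of linear, non-uniformly elliptic equations in dimensions $N\ge3$ were built by Zhong \cite{Z}. There the conductivity is chosen freely, whereas here it must solve \eqref{e2}. Fitting coefficients to a solution is the method of De Giorgi \cite{DG} and, with oscillating H\"older coefficients, of Pli\'s \cite{P}. Cancelling an error by the mean of a product of oscillations goes back to Nash \cite{N}; see also \cite{DS}.

Section 2 contains the notation and four lemmas. In Section 3 we carry out the construction, prove the theorem, and treat the planar case.

\section{Preliminary results}
Nothing depends on time from now on. After multiplying $p$ and $S$ by $E/D$, equation \eqref{e2} states that the \emph{residual}
\[
\RR(m,p,A)=\dv(A\nabla m)+(m\cdot\nabla p)\nabla p-\kappa|m|^{2(\gamma-1)}m,\qquad\kappa=D^{-2},
\]
vanishes.

Let $N\ge3$. Write $x=(x',z)\in\mathbb{R}^{N-1}\times\mathbb{R}$, $r=|x|$, $\rho=|x'|=r\sin\theta$ and $z=r\cos\theta$. The corresponding unit vectors are $e_r,e_\theta,e_\rho,e_z$, and $\Sp$ is the unit sphere. Put $\Pi=I-e_\rho\otimes e_\rho-e_z\otimes e_z$, and note that $\rho^2\Pi$ is a polynomial.

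All scalar functions in the construction depend only on $(r,\theta)$. Unless stated otherwise, \emph{even} and \emph{odd} refer to the reflection $z\mapsto-z$. A vector field $ue_z+ve_\rho$ is called \emph{symmetric} if $u$ is even and $v$ is odd. If it is smooth off the origin, so is $v/(\rho z)$. A triple $(m,p,A)$ is symmetric if $m$ is symmetric, $p$ is odd, and $A(Qx)=QA(x)Q^T$ for $Q\in O(N-1)\times O(1)$. Its residual is then symmetric. We always write $m=ue_z+ve_\rho$.

For any function $\Psi$, the field
\[
J[\Psi]=\rho^{2-N}\left(r^{-1}\Psi_\theta\,e_r-\Psi_r\,e_\theta\right)
\]
is divergence free off the axis. We shall solve \eqref{e1} by choosing the flux first.

\begin{lemma}\label{flux}
Let $p$ and $J$ be smooth, with $\dv(J+\nabla p)=0$ and $J\cdot\nabla p>0$. Then $m=J/\sqrt{J\cdot\nabla p}$ and $p$ satisfy \eqref{e1} with $S=0$.
\end{lemma}
\begin{proof}
We have $(m\cdot\nabla p)m=J$.
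\end{proof}

The next lemma moves a residual into the diffusion matrix.

\begin{lemma}\label{absorb}
Let $(m,p,A')$ be a smooth symmetric triple in a punctured ball, with residual $\RR$. Assume that $u_r$ and $v/(\rho z)$ do not vanish, and set $k=v_r/u_r$. Let $a$ be smooth and even, and let $a,b$ satisfy
\begin{align}
\partial_r(r^{N-1}au_r)&=-r^{N-1}\RR\cdot e_z,\label{da}\\
(N-2)\rho^{-2}v\,b&=\RR\cdot e_\rho-k\,\RR\cdot e_z+au_rk_r.\label{db}
\end{align}
Then $A=A'+a\,e_r\otimes e_r+b\,\Pi$ is smooth, and $\RR(m,p,A)=0$.
\end{lemma}
\begin{proof}
The term $a\,e_r\otimes e_r$ adds $r^{1-N}\partial_r(r^{N-1}a\,\partial_rm)$ to the residual. By \eqref{da}, the new residual is $e_\rho$ times the right side of \eqref{db}. This is a smooth symmetric field, so $b/\rho^2$ is smooth. Finally, $\dv(b\,\Pi\nabla m)=-(N-2)\rho^{-2}vb\,e_\rho$.
\end{proof}

\begin{lemma}\label{sphere}
Let $U>0$ and $G\not\equiv0$ be smooth on $\Sp$. Then
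\begin{equation}\label{eh}
-\Delta_{\Sp}h+Uh=G^2h^{-3}
\end{equation}
has exactly one smooth positive solution. It lies above every positive subsolution, and the map $(U,G)\mapsto h$ is continuous from the uniform norm to $C^1$.
\end{lemma}
\begin{proof}
The right side is nonincreasing in $h$, which gives comparison and uniqueness. A large constant is a supersolution. A small multiple of the positive function $(-\Delta_{\Sp}+U)^{-1}G^2$ is a subsolution. This gives existence, with upper and lower bounds that are stable under small uniform changes of $(U,G)$. Continuity follows from the $W^{2,q}$ estimates and uniqueness.
\end{proof}

The last lemma is the classical theorem of Briot and Bouquet; see \cite[Chapter 4]{IKSY}. Its proof by majorants is locally uniform in parameters.

\begin{lemma}\label{bb}
Let $F(\theta,Y)$ be analytic near $(0,Y_0)$, with $F(0,Y_0)=0$. Suppose that no eigenvalue of $\partial_YF(0,Y_0)$ is a positive integer. Then the system $\theta Y'=F(\theta,Y)$ has exactly one analytic solution near $0$ with $Y(0)=Y_0$. If such points $Y_0$ depend analytically on a parameter, the solution is jointly analytic in $\theta$ and the parameter.
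\end{lemma}

\section{Main results}
Fix $\alpha$ and $\delta$ as in the theorem, and put
\[
\sigma=N-2-2\alpha>0,\qquad d=\frac{\sigma}{N+1}\in(0,1).
\]
We begin with the leading term of the solution. Call a smooth $\pi$-periodic function $\Theta$ \emph{admissible} if $\Theta(-\theta)=-\Theta(\theta)$, $\Theta'(0)=1-d$, and $0<\Theta<\min\{\theta,1\}$ on $(0,\frac\pi2)$. Set $\chi=\theta-\Theta$ and
\begin{align*}
n&=\cos\Theta\,e_z+\sin\Theta\,e_\rho=\cos\chi\,e_r-\sin\chi\,e_\theta,\\
\nu&=\cos\Theta\,e_\rho-\sin\Theta\,e_z=\sin\chi\,e_r+\cos\chi\,e_\theta .
\end{align*}
The even function
\[
y=\ln(rR),\qquad R(\theta)=\exp\int_{\pi/2}^\theta\cot\chi ,
\]
has gradient $\nu/(r\sin\chi)$, so it labels the integral curves of $n$. With $\psi=e^{\sigma y}$ we find
\[
J[\psi]=r^{-1-2\alpha}G\,n,\qquad G=\frac{\sigma R^\sigma}{\sin^{N-2}\theta\,\sin\chi}.
\]
Write $G=g\sin^2\theta$. Then
\begin{equation}\label{eg}
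g'/g=(\sigma-\chi')\cot\chi-N\cot\theta .
\end{equation}
The choice of $d$ cancels the poles on the right, so $g$ is smooth and positive on $\Sp$.

Let $h$ be the solution of \eqref{eh} with this $G$ and with
\[
U=\alpha(N-2-\alpha)+\Theta'^2+(N-2)\frac{\sin^2\Theta}{\sin^2\theta}.
\]
By uniqueness, $h$ is an even function of $\theta$ alone. Define
\[
m_0=r^{-\alpha}h\,n,\qquad P(\theta)=\int_\theta^{\pi/2}\frac{G}{h^2\sin\chi},\qquad\Lambda=\frac Gh,\qquad\lambda=r^{-1-\alpha}\Lambda .
\]
Both $m_0$ and $P$ are smooth off the origin, and
\[
m_0\cdot\nabla P=\lambda,\qquad\lambda m_0=J[\psi].
\]
Recall that $\Delta m=(\Delta u)e_z+(\Delta v-(N-2)\rho^{-2}v)e_\rho$. Equation \eqref{eh} says exactly that $\Delta m_0+\lambda\nabla P$ has no component along $n$. The component along $\nu$ gives
\begin{equation}\label{defect}
\Delta m_0+\lambda\nabla P=-\omega\lambda\nabla y,
\end{equation}
where $\omega$ is the odd function
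\begin{equation}\label{om}
\omega=\frac{G\cos\chi}{h^2}-\frac{h^2\sin\chi}{G}\left[\Theta''+\Big((N-2)\cot\theta+\frac{2h'}h\Big)\Theta'-(N-2)\frac{\sin\Theta\cos\Theta}{\sin^2\theta}\right].
\end{equation}
Since $\omega>0$ where $\Theta$ is largest, no choice of $\Theta$ removes this defect. We can, however, give it a convenient form.

\begin{proposition}\label{profile}
There is an admissible $\Theta$ such that:
\begin{enumerate}
\item[(a)] $\Theta'$ has exactly two zeros $\theta_1<\frac\pi2$ and $\pi-\theta_1$ in $[0,\pi]$, and they are simple;
\item[(b)] $\omega$ vanishes near $0$ and near $\pi$;
\item[(c)] $\omega'(\theta_1)=\omega'(\frac\pi2)=0$.
\end{enumerate}
Given $\ep_0>0$, we can also have $\max|P|<\ep_0$ for all sufficiently small $\alpha$.
\end{proposition}
\begin{proof}
Fix $L\ge1$. The function
\[
\bar\Theta=\frac{(1-d)\sin\theta\cos\theta}{\cos^2\theta+L^2\sin^2\theta}
\]
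is admissible and satisfies (a) with $\tan\theta_1=1/L$. Bars will mark the quantities associated with it.

We first solve \eqref{eh}, \eqref{eg} and $\omega=0$ together near $\theta=0$. Put $\Theta=\theta k$, $k_1=\theta k'$, $h_1=\theta h'$ and $Y=(h_1,h,k_1,k,g)$. The three equations become $\theta Y'=F(\theta,Y)$. Here $F$ is analytic for $h>0$, $k<1$ and small $\theta$, it is unchanged by $\theta\mapsto-\theta$, and
\[
F(0,Y)=\Big((3-N)h_1,\ h_1,\ (1-N)k_1-\frac{2h_1(k+k_1)}h,\ k_1,\ g\Big(\frac{\sigma+k_1}{1-k}-N-1\Big)\Big).
\]
This vanishes at $Y_0=(0,1,0,1-d,g_0)$ for each $g_0>0$. The Jacobian there is triangular with diagonal $3-N,0,1-N,0,0$. Lemma \ref{bb} provides a local solution $(\Theta_{g_0},h_{g_0},g_{g_0})$. By uniqueness $Y(-\theta)=Y(\theta)$, so $\Theta_{g_0}-\bar\Theta=O(\theta^3)$.

Let $\zeta\in C_0^\infty(-1,1)$ equal $1$ near $0$, with $\zeta(-s)=\zeta(s)$. Put $\theta_2=\frac\pi2$, and on $[0,\frac\pi2]$ define
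\[
\Theta=\bar\Theta+\zeta\Big(\frac\theta\ep\Big)(\Theta_{g_0}-\bar\Theta)+\sum_{j=1}^2s_j(\theta-\theta_j)^3\zeta\Big(\frac{\theta-\theta_j}\ep\Big).
\]
For $(g_0,s_1,s_2)$ in a compact subset of $(0,\infty)\times\mathbb{R}^2$ we have $\|\Theta-\bar\Theta\|_{C^2}\le c\ep$ and $|\Theta-\bar\Theta|\le c\ep\theta^2$. So for small $\ep$, $\Theta$ extends to an admissible function with property (a). As $\ep\to0$, $(U,g)\to(\bar U,\bar g)$ uniformly. Hence $h\to\bar h$ in $C^1$, and $h''(\theta_j)\to\bar h''(\theta_j)$ by \eqref{eh}. At $\theta_j$ the functions $\Theta$ and $\bar\Theta$ agree to second order, and their third derivatives differ by $6s_j$. Thus \eqref{om} gives
\[
\omega'(\theta_j)=\bar\omega'(\theta_j)-6s_j\,\frac{\bar h^2\sin\bar\chi}{\bar G}(\theta_j)+o(1).
\]
The continuous map
\[
(g_0,s_1,s_2)\mapsto\Big(g_0-\frac{g(0)}{h(0)^2},\ \omega'(\theta_1),\ \omega'(\theta_2)\Big)
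\]
therefore converges locally uniformly to an invertible affine map whose zero has $g_0>0$. By Brouwer's theorem it has a zero nearby when $\ep$ is small. This gives (c).

For these parameters, work near $0$, where $\Theta=\Theta_{g_0}$. There $g/h(0)^2=g_{g_0}$, since both solve \eqref{eg} with the same initial value. Then $h/h(0)$ and $h_{g_0}$ are regular solutions of the same equation \eqref{eh}, and both equal $1$ at the pole. Integrating the equation twice and using Gronwall's inequality, we see that they coincide. The expression \eqref{om} is invariant under $(h,G)\mapsto(ch,c^2G)$, so (b) follows.

For the last claim it suffices to estimate $\bar P$, since $P\to\bar P$ uniformly as $\ep\to0$. We drop the bars, take $L$ large and $\alpha\le L^{-3}$, and use constants independent of $L$ and $\alpha$. On $(0,\frac\pi2)$ we have $d\theta\le\chi\le\theta$ and $|\Theta'|+\Theta/\theta\le c(1+L\theta)^{-2}$. Moreover,
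\[
|\cot\chi-\cot\theta|\le\frac{c}{L^2\theta^{3}}\ \text{ if }L\theta\ge1,\qquad\Big|\cot\chi-\frac1{d\theta}\Big|\le cL^2\theta\ \text{ if }L\theta\le1 .
\]
So $G$ is comparable to $\min\{L^3\theta^2,\theta^{-1}\}$, and $U\le cL^{-3}+c(1+L\theta)^{-4}$. For $N=3$ this yields $\int_{\Sp}G^2\ge c^{-1}\ln L$ and $\int_{\Sp}U\le cL^{-2}$. For $N\ge4$ it yields $\int_{\Sp}G^2\ge c^{-1}$ and $\int_{\Sp}U\le cL^{-3}$. In both cases
\[
H:=\int_{\Sp}G^2\Big/\int_{\Sp}U\ \ge\ c^{-1}L^2\ln L .
\]
Let $f$ solve $-\Delta_{\Sp}f=G^2-HU$ with mean value $H/2$. Then
\[
|f-H/2|\le c\|G^2-HU\|_{L^{N-1}(\Sp)}\le c(L+H/L)\le H/4 .
\]
Thus $-\Delta_{\Sp}f+Uf\le G^2$, and $H^{-3/4}f$ is a subsolution of \eqref{eh}. It follows that $h\ge H^{1/4}/4$, and so $\max|P|\le cLH^{-1/2}\le c(\ln L)^{-1/2}$.
\end{proof}

We fix this $\Theta$. The pair $(m_0,P)$ solves \eqref{e1} with $S=0$ only if the term $\Delta p$ is dropped. Restoring that term needs care on the axis, where $\lambda=0$.

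\begin{proposition}\label{back}
Let $t=r^{2\alpha}$. In a punctured ball there are an odd $p_*$ and a symmetric $J_*$ satisfying the hypotheses of Lemma \ref{flux}, such that $t^{-1}(p_*-P)$ and $r(J_*-J[\psi])$ are polynomials in $t$ with coefficients smooth on $\Sp$. The field $m_*=J_*/\sqrt{J_*\cdot\nabla p_*}$ satisfies
\begin{equation}\label{mstar}
|\nabla^j(m_*-m_0)|\le cr^{-j},\qquad0\le j\le3 .
\end{equation}
\end{proposition}
\begin{proof}
Let $p_*=P+(c_1t+c_2t^2)\cos\theta$ and $m_1=(1+c_3t)m_0$, with constants to be chosen. Since $\dv(\lambda m_0)=0$,
\[
\dv[(I+m_1\otimes m_1)\nabla p_*]=r^{-2}\sum_{j=0}^3f_j(\theta)t^j,
\]
with $f_j$ odd and smooth on $\Sp$. Near $\theta=0$ we regard all coefficients as smooth functions of $s=\sin^2\theta$. On the half-axis $\theta=0$ we have $\dv m_0=((N-1)(1-d)-\alpha)h(0)r^{-1-\alpha}$, and therefore
\[
\dv\left[(m_0\otimes m_0)\nabla(t^j\cos\theta)\right]=4\alpha j(\alpha j+d)h(0)^2\,r^{-2}t^{j-1}.
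\]
So $f_0(0)=(N-1)P''(0)+4\alpha(\alpha+d)h(0)^2c_1$. As $P''(0)<0$, this vanishes for some $c_1>0$. The constant $c_3$ contributes $4\alpha c_3G\cos\chi$ to $f_0$. Since $g(0)>0$, we can choose it so that $f_0=O(s^2)$. The constant $c_2$ does not appear in $f_0$, and by the case $j=2$ above we can choose it so that $f_1(0)=0$.

Now put
\[
w=-\sum_{j=0}^3\frac{f_jt^j}{N-2+2\alpha j},\qquad J_*=(m_1\cdot\nabla p_*)m_1+\frac wr\,e_r .
\]
Then $\dv(J_*+\nabla p_*)=0$, and $w$ vanishes to second order at $(s,t)=(0,0)$. The function $\ell=r^{1+\alpha}m_1\cdot\nabla p_*$ equals $G/h$ at $t=0$, and it equals $2\alpha c_1h(0)t+O(t^2)$ on the axis. Hence $\ell\ge(s+t)/c$ for small $t$. The quotients
\[
W_1=\frac w\ell,\qquad W_2=\frac{w\,r\partial_rp_*}{\ell^2}
\]
are therefore bounded. In particular $J_*\cdot\nabla p_*=r^{-2-2\alpha}\ell^2(1+tW_2)>0$ for small $r$, and
\[
m_*=(1+tW_2)^{-1/2}\left(m_1+r^{-\alpha}tW_1e_r\right).
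\]
Near the axis $|\partial^j_{s,t}W_i|\le c(s+t)^{1-j}$. We also have $r|\nabla s|\le c\sqrt s$, $r^j|\nabla^js|\le c$ and $r^j|\nabla^jt|\le ct$. The chain rule gives $r^j|\nabla^jW_i|\le c(s+t)^{1-j/2}\le ct^{-1/2}$ for $j\le3$. Away from the axis these quantities are bounded. Since $r^{-\alpha}t^{1/2}=1$, we obtain \eqref{mstar}.
\end{proof}

We come to the central step, which cancels the defect in \eqref{defect}. Choose $\theta_0>0$ so that $(\theta_0,\pi-\theta_0)$ contains $\theta_1$ and the support of $\omega$. Let $\Sigma$ be the part of the sector $\theta_0\le\theta\le\pi-\theta_0$ in a small punctured ball.

On $\Sigma$ we use the coordinates $(y,\theta)$, so that $\partial_y=r\partial_r$. A dot denotes $(P')^{-1}\partial_\theta$ at fixed $y$. Thus
\[
\nabla f=f_y\nabla y+\dot f\,\nabla P,\qquad m_0\cdot\nabla f=\lambda\dot f .
\]
Let $\eta=e^{\delta y}$, which is comparable to $r^\delta$. We write $f=\OO(\eta^k)$ if
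\[
|\partial_\theta^i\partial_y^jf|\le c_{ij}\,\eta^{k-2j}\quad\text{on }\Sigma\text{ for all }i,j\ge0 .
\]
For vectors and matrices this refers to their components in the frame $e_\rho,e_z$. Orders add under multiplication, and $r\nabla$ lowers the order by two. Dividing an odd function by $\cos\theta$ preserves its order.

\begin{proposition}\label{osc}
There are an even $\Psi$, a function $\hat p$ and a matrix $\hat A=\hat A^T$ on $\Sigma$, equal to $\psi$, $P$ and $I$ for $\theta$ near $\theta_0$ and $\pi-\theta_0$, with
\begin{gather*}
\hat p=P+\OO(\eta),\qquad\hat A=I+\OO(\eta),\\
J[\Psi]=r^{-1-2\alpha}\OO(1),\qquad J[\Psi]\cdot\nabla\hat p=\lambda^2(1+\OO(\eta)).
\end{gather*}
For $\hat m=J[\Psi]/\sqrt{J[\Psi]\cdot\nabla\hat p}$ the triple $(\hat m,\hat p,\hat A)$ is symmetric, and
\begin{align}
\hat m&=(1+\eta^2k_2(\theta))m_0+r^{-\alpha}\OO(\eta^3),\label{mhat}\\
\dv(\hat A\nabla\hat m)+(\hat m\cdot\nabla\hat p)\nabla\hat p&=r^{-2-\alpha}\left(\partial_y\OO(\eta^3)+\OO(\eta^2)\right),\label{rhat}
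\end{align}
where $k_2$ is smooth.
\end{proposition}
\begin{proof}
Introduce the phase $\phi=-1/(2\delta\eta^2)$. By a \emph{profile} we mean a smooth function of $(\theta,\phi,\eta)$, defined for small $|\eta|$, that is invariant under $(\phi,\eta)\mapsto(\phi+\pi,-\eta)$. Let $\langle\cdot\rangle$ be the mean in $\phi$. The Taylor coefficients of a profile at odd powers of $\eta$ have mean zero. On profiles,
\[
\partial_y=\eta^{-2}\partial_\phi+\delta\eta\,\partial_\eta .
\]
So a profile is $\OO(1)$, and $\eta^2\partial_y$ maps profiles to profiles. We look for
\begin{align*}
\hat p&=P+\eta q,&q&=q_1+\eta q_2,\\
\Psi&=\psi(1+\sigma\eta^3\xi),&\xi&=\xi_1+\eta\xi_2+\eta^2\xi_3,\\
\hat A&=I+\eta B_1+\eta^2B_2,&B_j&=a_j\,e_r\otimes e_r+b_j(e_r\otimes e_\theta+e_\theta\otimes e_r).
\end{align*}
The unknowns $q_j,\xi_j,a_j,b_j$ are functions of $(\theta,\phi)$ with mean zero, vanishing for $\theta$ near $\theta_0$ and $\pi-\theta_0$. They are multiplied by $(-1)^j$ under $\phi\mapsto\phi+\pi$. In addition $q_j,b_j$ are odd and $\xi_j,a_j$ are even. Each choice below respects these rules.

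\emph{Step 1: the flux.} We have $J[y]=\lambda m_0/(\sigma\psi)$ and $J[P]=-\lambda^2x/(\sigma\psi)$. Hence
\[
J[\Psi]=\lambda\big(Xm_0-\eta^3\dot\xi\,\lambda x\big),\qquad J[\Psi]\cdot\nabla\hat p=\lambda^2Y,
\]
where $X$ and $Y$ are the profiles
\[
X=1+(\sigma+\partial_y)(\eta^3\xi),\qquad Y=X(1+\eta\dot q)-\eta^3\dot\xi\,\partial_y(\eta q).
\]
Given $q$, define $\xi_1$ by $\partial_\phi\xi_1=\dot q_1$. Then
\[
YX^{-2}=1+\eta^2\big(\dot q_2-\dot\xi_1\partial_\phi q_1-\partial_\phi\xi_2\big)+\eta^3\big(F_3-\partial_\phi\xi_3\big)+\OO(\eta^4).
\]
Here $F_3$ does not involve $\xi_3$, and it has mean zero because $YX^{-2}$ is a profile. Choose $\xi_2$ so that the coefficient of $\eta^2$ is independent of $\phi$. Then choose $\xi_3$ so that the coefficient of $\eta^3$ vanishes. We obtain
\begin{equation}\label{exp}
r^\alpha\hat m=(1+\eta^2k_2(\theta))hn+\eta^3M_3+\eta^4M_4+\OO(\eta^5),
\end{equation}
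with
\begin{equation}\label{M}
M_3=-\Lambda\dot\xi_1e_r,\qquad M_4\cdot\nu=-\Lambda\sin\chi\,(\dot\xi_2-\dot\xi_1\dot q_1).
\end{equation}
This gives all the assertions except \eqref{rhat}.

\emph{Step 2: the residual.} Since $\hat m\cdot\nabla\hat p=\lambda\sqrt Y=\lambda(1+\eta\dot q_1+\OO(\eta^2))$,
\[
(\hat m\cdot\nabla\hat p)\nabla\hat p=\lambda\nabla P+\lambda\big(\eta^{-1}\partial_\phi q_1+\partial_\phi q_2+\dot q_1\partial_\phi q_1\big)\nabla y+r^{-2-\alpha}\OO(\eta).
\]
By \eqref{exp}, $r^{1+\alpha}(\hat A\nabla\hat m-\nabla m_0)$ is a profile that vanishes at $\eta=0$. In the divergence of this difference, only derivatives falling on $\phi$ contribute at the orders $\eta^{-1}$ and $\eta^0$. The matrices $B_j$ act on $m_0$ through
\[
\mathcal L_j:=\frac{r^{1+\alpha}}{\sin\chi}\,(B_j\nu\cdot\nabla)m_0=\big(b_jh'-\alpha h(a_j+b_j\cot\chi)\big)n+b_jh\Theta'\nu .
\]
Using \eqref{defect}, we find that the left side of \eqref{rhat} equals $r^{-2-\alpha}(\eta^{-1}\RR_{-1}+\RR_0+\eta\RR_1+\OO(\eta^2))$, where
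\begin{align*}
\RR_{-1}&=\partial_\phi\Big[\mathcal L_1+\frac{\partial_\phi M_3}{\sin^2\chi}+\frac{\Lambda q_1}{\sin\chi}\nu\Big],\\
\RR_0&=\partial_\phi\Big[\mathcal L_2+\frac{\partial_\phi M_4+(B_1\nu\cdot\nu)\partial_\phi M_3}{\sin^2\chi}+\frac{\Lambda q_2}{\sin\chi}\nu\Big]+\frac{\Lambda}{\sin\chi}(\dot q_1\partial_\phi q_1-\omega)\nu .
\end{align*}
The whole expansion is an even power of $\eta$ times a profile, so $\langle\RR_1\rangle=0$. Writing $\RR_1=\partial_\phi W$, we get $\eta\RR_1=\partial_y(\eta^3W)-3\delta\eta^3W$. It remains to make $\RR_{-1}$ and $\RR_0$ vanish.

By Proposition \ref{profile}(a), $\mathcal L_j$ can be any symmetric field whose $\nu$-component vanishes at $\theta=\theta_1$. Indeed, we find $b_j$ by dividing that component by $h\Theta'$, and then $a_j$ from the $n$-component.

\emph{Step 3: the first order.} By \eqref{M}, the last two terms in the bracket of $\RR_{-1}$ have the combined $\nu$-component $\Lambda(q_1-\ddot q_1)/\sin\chi$. We seek $q_1$ with
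\begin{equation}\label{q1}
\langle\dot q_1\partial_\phi q_1\rangle=\omega\ \text{ for all }\theta,\qquad\ddot q_1=q_1\ \text{ at }\theta=\theta_1 .
\end{equation}
Take an odd $K\in C_0^\infty(\theta_0,\pi-\theta_0)$ with a simple zero at $\frac\pi2$, with no other zero on the support of $\omega$, and with
\[
K(\theta_1)=1,\qquad\ddot K(\theta_1)=1+4\omega(\theta_1)^2 .
\]
Since $\omega$ is odd and $\omega'(\frac\pi2)=0$, the function $2\omega/K^2$, extended by zero, is smooth and odd. Let $\phi_0(\theta)$ be even with $\dot\phi_0=2\omega/K^2$, and set
\[
q_1=K\cos(\phi+\phi_0).
\]
Then $\langle\dot q_1\partial_\phi q_1\rangle=\frac12K^2\dot\phi_0=\omega$. Near $\theta_1$,
\[
\ddot q_1=(\ddot K-K\dot\phi_0^2)\cos(\phi+\phi_0)-\frac{2\dot\omega}K\sin(\phi+\phi_0).
\]
As $\omega'(\theta_1)=0$, this proves \eqref{q1}. We can now choose $B_1$ so that $\RR_{-1}=0$. This choice does not depend on $q_2$, because $M_3$ does not.

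\emph{Step 4: the second order.} By \eqref{q1}, the last term of $\RR_0$ is a $\phi$-derivative. So $\RR_0=\partial_\phi[\mathcal L_2+Z]$ with $\langle Z\rangle=0$. The difference $\partial_\phi\xi_2-\dot q_2$ depends only on $q_1$. Hence \eqref{M} gives
\[
Z\cdot\nu=\frac{\Lambda}{\sin\chi}(q_2-\ddot q_2+F_2),
\]
where $F_2$ is determined by $q_1$ and $B_1$. It is odd, $\pi$-periodic in $\phi$, and of mean zero. Near $\theta_1$ take
\[
q_2=\tfrac12(P-P(\theta_1))^2F_2(\theta_1,\phi),
\]
then cut it off and extend it as an odd function. Now $Z\cdot\nu=0$ at $\theta_1$, and we choose $B_2$ so that $\mathcal L_2=-Z$.
\end{proof}

\begin{proposition}\label{local}
In a punctured ball there is a smooth symmetric triple $(m,p,A)$ that satisfies $\RR(m,p,A)=0$ and \eqref{e1} with $S=0$. With $\tau=v/u$ and $\mu=\sin\theta\cos\theta$, it obeys
\begin{gather}
|A-I|+r^\alpha|m-m_0|+r^{1+\alpha}|\nabla(m-m_0)|\le cr^\delta,\label{l1}\\
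|\nabla A|+|\nabla p|\le cr^{-1-\delta},\qquad|m\cdot\nabla p|\le cr^{-1-\alpha},\label{l2}\\
|p-P|\le cr^\delta|\cos\theta|,\qquad|\tau-\tan\Theta|+r|\tau_r|\le cr^\delta|\mu| .\label{l3}
\end{gather}
\end{proposition}
\begin{proof}
Extend $\Psi-\psi$, $\hat p-P$ and $\hat A-I$ by zero outside the sector, and put
\[
p=p_*+\hat p-P,\qquad J=J_*+J[\Psi-\psi]-\nabla(\hat p-P).
\]
Then $\dv(J+\nabla p)=0$. On $\Sigma$ we have $r^{2\alpha}=\OO(\eta^8)$, because $\delta\le\alpha/4$. Therefore
\[
J=J[\Psi]+r^{-1-2\alpha}\OO(\eta^7),\qquad\nabla p=\nabla\hat p+r^{-1}\OO(\eta^8),\qquad\nabla\hat p=r^{-1}\OO(\eta^{-1}).
\]
So Lemma \ref{flux} applies for small $r$. It gives a solution $(m,p)$ of \eqref{e1} with
\[
m=\hat m+r^{-\alpha}\OO(\eta^6)\ \text{ on }\Sigma,\qquad m=m_*\ \text{ off }\Sigma .
\]
The stated bounds on $m$, $p$ and $\tau$ follow from \eqref{mstar} and Proposition \ref{osc}. For \eqref{l3}, note that $p-P$ and $\tau-\tan\Theta$ are odd, and that the latter is $\OO(\eta^3)$ on $\Sigma$ and vanishes on the axis. Since $|\Theta|<1$ and $\tan\Theta/\mu$ has a positive lower bound, we get for small $r$
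\begin{equation}\label{low}
-u_r\ge c^{-1}r^{-1-\alpha},\qquad v/\mu\ge c^{-1}r^{-\alpha}.
\end{equation}

Let $\RR=\RR(m,p,\hat A)$. We apply Lemma \ref{absorb}, integrating \eqref{da} from $r=0$, and estimate $a$ and $b$. Note that $|m|^{2\gamma-1}\le cr^{-2-\alpha+2\delta}$, because $\delta\le1-\alpha(\gamma-1)$.

On $\Sigma$, neither the relaxation term nor the difference $m-\hat m$ changes the form of \eqref{rhat}. Thus
\[
r^{2+\alpha}\RR=\partial_y\OO(\eta^3)+\OO(\eta^2)=\OO(\eta).
\]
Moreover,
\[
au_r=-r^{-1-\alpha}\,\mathcal T(r^{2+\alpha}\RR\cdot e_z),\qquad\mathcal Tf(y,\theta)=\int_{-\infty}^0e^{(N-2-\alpha)s}f(y+s,\theta)\,ds .
\]
Both $\partial_y\mathcal Tf$ and $\mathcal T\partial_yf$ equal $f-(N-2-\alpha)\mathcal Tf$. So $\mathcal T$ preserves $\OO(\eta^2)$ and $\mathcal T\partial_y$ preserves $\OO(\eta^3)$. Hence $a=\OO(\eta^2)$. By \eqref{mhat}, $k=v_r/u_r=\tan\Theta+\OO(\eta)$, and so $rk_r=\OO(\eta^{-1})$. The right side of \eqref{db} is therefore $r^{-2-\alpha}\OO(\eta)$, and it is odd. With \eqref{low} this yields $b=\OO(\eta)$.

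Off $\Sigma$ we have $\omega=0$ and $\hat A=I$, so Proposition \ref{back} gives $|\RR|+r|\nabla\RR|\le cr^{-2-\alpha+2\delta}$. Hence $|a|+r|\nabla a|\le cr^{2\delta}$, and by \eqref{mstar} the right side of \eqref{db} obeys the same bounds as $\RR$. Here $|v|\ge c^{-1}\rho r^{-1-\alpha}$ and $|\nabla v|\le cr^{-1-\alpha}$, so
\[
|b|\le c\rho\,r^{2\delta-1},\qquad|\nabla b|\le cr^{2\delta-1}.
\]
As $|\nabla\Pi|\le c/\rho$, the bounds on $A$ hold in both regions.
\end{proof}

Proposition \ref{local} already gives the interior singularity. We now arrange the boundary conditions. Away from the origin we may use \eqref{e1} to define $S$, so only \eqref{e2} has to be preserved. This is the only step in which $A$ is not close to $I$.

\begin{proposition}\label{bdry}
Denote the triple of Proposition \ref{local} by $(\tilde m,\tilde p,\tilde A)$. For each small $r_0$ there are $r_1\in(r_0,2r_0)$ and a smooth triple $(m,p,A)$ on $B_{r_1}\setminus\{0\}$ that agrees with it in $B_{r_0}$, has zero residual, and satisfies $|p|\le|\tilde p|$. The functions $m,p$ are smooth up to $\partial B_{r_1}$ and vanish there. The matrix $A$ is $C^1$ and positive definite up to $\partial B_{r_1}$.
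\end{proposition}
\begin{proof}
Dilate so that the sphere $r=r_0$ becomes $r=1$, and multiply $m$ by $r_0^\alpha$. In the residual this changes only $\kappa$. Near $r=1$, the bounds \eqref{l1} and \eqref{l3} hold with $r^\delta$ replaced by $\eta_0=r_0^\delta$. By symmetry we may estimate on $0<\theta<\frac\pi2$.

We work in the shell $r=1+\ep s$, $0\le s\le4$. Fix smooth nondecreasing functions $\zeta_1,\dots,\zeta_4$ of $s$, with $\zeta_j=0$ for $s\le j-1$, such that
\begin{gather*}
\zeta_1'=1\text{ for }s\ge1;\qquad\zeta_2''\ge0,\quad\zeta_2'(2)>0,\quad\zeta_2(4)=1;\\
\zeta_3=1\text{ for }s\ge3;\qquad\zeta_4(4)=1,\quad\zeta_4'(4)>0 .
\end{gather*}
Put $\Gamma=\zeta_2'/\ep$. Then $\int_1^r\Gamma^2\,dr\le\Gamma$, and $\ep^{-1}\le c\Gamma$ for $s\ge2$. With large constants $K_1,K_2$, define
\begin{gather*}
p=(1-\zeta_2)\tilde p,\qquad u=(1-\zeta_4)\tilde u,\qquad v=\tau u,\\
\tau_r=(1-\zeta_3)(\tilde\tau_r+\ep K_2\mu\zeta_1),\qquad\tau|_{r=1}=\tilde\tau,\\
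A'=I+(1-\zeta_3)(\tilde A-I)+K_1\Gamma\mu^2e_\theta\otimes e_\theta .
\end{gather*}
We shall choose $r_0,K_1,K_2,\ep$ in this order, with $\ep K_2\le\eta_0$. Below, $c$ is independent of all four, $C_0$ depends only on $r_0$, and $C_1$ depends only on $r_0$ and $K_1$.

We have $u_r<0$, $\tau\ge\mu/c$ and $|\tau_r|\le c\eta_0\mu$. So Lemma \ref{absorb}, with $a=0$ for $r\le1$, yields a smooth $A$ with zero residual for $s<4$. We must show that $A$ is positive definite. Its entries satisfy $A_{\theta\theta}\ge1$ and $|A_{r\theta}|\le c\eta_0$, with $A_{r\theta}=0$ for $s\ge3$.

Consider first $A_{rr}$. Let $V=A\nabla u\cdot e_r$. The $e_z$-component of the equation reads
\[
-r^{1-N}\partial_r(r^{N-1}V)=(m\cdot\nabla p)p_z+\dv\big((A'\nabla u\cdot e_\theta)e_\theta\big)-\kappa|m|^{2(\gamma-1)}u .
\]
Insert $\nabla p=-\Gamma\tilde p\,e_r+(1-\zeta_2)\nabla\tilde p$. The term quadratic in $\Gamma$ is $u\Gamma^2\tilde p^2\cos\theta(\cos\theta+\tau\sin\theta)$, which is comparable to $u\Gamma^2\cos^4\theta$. Since $\tilde p$ and $u_\theta$ are odd, the other terms are bounded by $C_1(u\Gamma\cos^2\theta+1)$. So the right side lies between $-C_1$ and $c\Gamma^2\cos^2\theta+C_1$. For small $\ep$ it follows that $V<0$ up to $s=4$, and thus $A_{rr}>0$ for $3\le s\le4$. For $s\le3$, where $u=\tilde u$, it follows that
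\begin{equation}\label{arr}
\tfrac12\le A_{rr}\le c(1+\Gamma\cos^2\theta),\qquad|\partial_rA_{rr}|\le c\Gamma^2\cos^2\theta+C_0\Gamma+C_1 .
\end{equation}
Hence $A$ is positive definite on the span of $e_r$ and $e_\theta$.

Let $A_\Pi$ be the eigenvalue of $A$ on the range of $\Pi$. Combining the two components of the equation, we obtain
\[
(N-2)\rho^{-2}\tau A_\Pi=T:=u^{-2}\dv(u^2A\nabla\tau)+(p_z+\tau p_\rho)(p_\rho-\tau p_z).
\]
We bound $T/\mu$ from below, term by term.
\begin{itemize}
\item In the pressure term, the coefficient of $\Gamma^2$ is $\tilde p^2(\cos\theta+\tau\sin\theta)(\sin\theta-\tau\cos\theta)$. The other coefficients vanish at $\theta=0$ and $\theta=\frac\pi2$. The contribution is at least $c^{-1}\Gamma^2\cos^2\theta-C_0(1+\Gamma)$.
\item We have $\tau_{rr}/\mu\ge K_2(1-\zeta_3)\zeta_1'-c\eta_0\Gamma-C_0$, and $\tau_r=0$ for $s\ge3$. By \eqref{arr}, the terms with $A_{rr}$ contribute at least $\frac12K_2(1-\zeta_3)\zeta_1'-c\eta_0\Gamma^2\cos^2\theta-C_0\Gamma-C_1$.
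\item The last term of $A'$ contributes $K_1\Gamma$ times a smooth even function, whose value at $\theta=\frac\pi2$ is $-2\tau_\theta/r^2\ge c^{-1}$. This is at least $K_1\Gamma(c^{-1}-C_0\cos^2\theta)$.
\item The remaining terms contribute at least $-C_0(1+\Gamma)$. Apart from one that is positive near the axis, they vanish at $\theta=0$, and all vanish at $\theta=\frac\pi2$.
\end{itemize}
For small $\eta_0$, Young's inequality now gives
\[
T/\mu\ge(c^{-1}K_1-C_0)\Gamma+\tfrac12K_2(1-\zeta_3)\zeta_1'-C_1 .
\]
Choose $K_1$ so that $c^{-1}K_1-C_0\ge1$, and then $K_2\ge2C_1+2$. Then $T\ge\mu$ for $1\le s\le2$. The same holds for $2\le s\le4$ when $\ep$ is small, since $\Gamma\ge1/(c\ep)$ there. For $0\le s\le1$ we have $p=\tilde p$, $u=\tilde u$ and $A'=\tilde A$. There $T/\mu$ differs from $\tilde T/\mu\ge c^{-1}$ by $K_2A_{rr}\zeta_1'\ge0$ and by terms that tend to $0$ uniformly with $\ep$. So $T/\mu$ has a positive lower bound, and $A_\Pi>0$ off the axis. On the axis $b=0$, so $A_\Pi>0$ there as well.

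For $s\ge3$ the factor $1-\zeta_4$ cancels in $T$, so $b/\rho^2$ is smooth up to $s=4$. The equation for $V$ shows that $A_{rr}$ is $C^1$ up to $s=4$, because $\gamma>\frac12$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Take $\Omega=B_{r_1}$ and the triple of Proposition \ref{bdry}. Define $S$ by \eqref{e1} off the origin, and put $S(0)=0$. Then $S\in C^\infty(\overline\Omega)$, and $S=0$ in $B_{r_0}$.

Set $A(0)=I$. For $|x_2|\le|x_1|=r<r_0$, the bounds \eqref{l1} and \eqref{l2} give
\[
|A(x_1)-A(x_2)|\le c\min\{r^\delta,\ r^{-1-\delta}|x_1-x_2|\}\le c\,r^{\delta-\beta(1+2\delta)}|x_1-x_2|^\beta=c|x_1-x_2|^\beta .
\]
So (H3) holds.

Near the origin, $|\nabla m|$, $|\nabla p|$ and $|m\cdot\nabla p|$ are at most $cr^{-1-\alpha}$, and $|m|^{2\gamma}\le cr^{-2\alpha\gamma}$. By \eqref{al}, $2\alpha\gamma<2+2\alpha<N$. This proves (D1).

Both equations hold classically off the origin. Multiply a bounded test function by a cutoff that vanishes on $B_\ep$ and equals $1$ outside $B_{2\ep}$. The fluxes $(I+m\otimes m)\nabla p$ and $A\nabla m$ are at most $cr^{-1-2\alpha}$. So the gradient of the cutoff produces an error of at most $c\ep^{\sigma}$, which tends to $0$. This gives (D3), and (D2) for bounded $\xi$. The general case of (D2) follows by truncating $\xi$.

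Finally, $r^\alpha|m|\to h(\theta)>0$ and $p\to P(\theta)$ uniformly as $r\to0$, and $P$ is not constant. This proves (2) and (3). Since $\sup|p|\le\max|P|+cr_0^\delta$, the last assertion follows from Proposition \ref{profile} once we undo the normalization of $p$.
\end{proof}

We close by checking that (H3) creates no singularities in the plane. The ideas are those of \cite{OZ,X1,X3}; we only verify that they allow a variable $A$.

\begin{proposition}\label{plane}
Let $N=2$ and assume \textup{(H1)--(H3)}. Then every stationary weak solution has $p\in C^1(\Omega)$ and $m\in C^{1,\beta}_{\rm loc}(\Omega)$.
\end{proposition}
\begin{proof}
Consider small balls with a common center $x_0$ in a compact subset of $\Omega$. Put $e=|\nabla p|^2+(m\cdot\nabla p)^2$ and $\mathcal E(r)=\int_{B_r(x_0)}e$. On some circle of radius between $2r$ and $4r$, the oscillation of $p$ is at most $c(\mathcal E(4r)-\mathcal E(r))^{1/2}$. The truncation proof of the maximum principle uses only (D2) and $I+m\otimes m\ge I$. It shows that
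\[
\osc_{B_{2r}(x_0)}p\le c(\mathcal E(4r)-\mathcal E(r))^{1/2}+cr^2 .
\]
Caccioppoli's inequality for \eqref{e1} then yields
\begin{equation}\label{hole}
\mathcal E(r)\le c\big(\mathcal E(4r)-\mathcal E(r)+r^4\big)\,r^{-2}\int_{B_{2r}(x_0)}(1+|m|^2).
\end{equation}
Write $m$ as a bounded field plus one that is small in $W^{1,2}$. This shows that $r^{-2}\int_{B_{2r}(x_0)}|m|^2=o(\ln\frac1r)$, uniformly in $x_0$. So $\mathcal E_k=\mathcal E(4^{-k})$ satisfies $\mathcal E_k\le\frac k{k+4}(\mathcal E_{k-1}+4^{-4k})$ for large $k$, and $\mathcal E_k\le ck^{-4}$. Consequently $\int_\Omega e\,|\ln|x-x_0||\,dx$ is locally bounded in $x_0$.

The Green function of $\dv(A\nabla\,\cdot)$ has a logarithmic bound \cite{LSW}. Since $|(m\cdot\nabla p)\nabla p|\le e$ and $|m|^{2\gamma-1}\in L^2$, the field $m$ is locally bounded. Now \eqref{hole} gives $\mathcal E(r)\le cr^\ep$ for some $\ep>0$, and Morrey's estimate for \eqref{e2} makes $m$ H\"older continuous. The Schauder estimates in divergence form \cite[Section 8.11]{GT}, applied to \eqref{e1} and then to \eqref{e2}, finish the proof.
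\end{proof}

\end{document}
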